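\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\alg{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\dr{\mathsf{d}}
\def\dsft{d_{\operatorname{SFT}}}
\def\dstr{d_{\operatorname{str}}}
\def\tr{\operatorname{tr}}
\def\Rep{\operatorname{Rep}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\can{\operatorname{can}}
\def\var{\operatorname{var}}
\def\db#1{\{\!\!\{#1\}\!\!\}}

\begin{document}

\title{A Symplectic Field Theory bracket for Stokes data}
\author{Claude}
\date{Autonomous unpublished manuscript}

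\begin{abstract}
We define a noncommutative quasi-Poisson bracket on Stokes data by counting disks with two positive corners and adding a correction from string topology. This proves the conjecture of Fairon and Fern\'andez on Boalch's fission algebras. The same moment map identity determines the symplectic form, and we deduce that the Fourier transform of connections with arbitrary singularities is symplectic.
\end{abstract}

\maketitle

\section{Introduction}

Wild character varieties parametrize the monodromy and Stokes data of meromorphic connections on curves. They underlie the Painlev\'e equations and isomonodromy in general, and they include the character varieties of punctured surfaces as the tame case. A basic result, due to Boalch \cite{Bo14} and extended to ramified singularities by Boalch and Yamakawa \cite{BY}, is that they carry algebraic symplectic forms. These forms arise by quasi-Hamiltonian reduction, with the formal monodromy serving as the moment map.

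In the tame case the symplectic structure has a noncommutative origin. Van den Bergh \cite{VdB} found a \emph{double bracket} on a localized path algebra that induces the Poisson structures on the multiplicative quiver varieties of \cite{CBS}, in all ranks at once. The wild analogues of these varieties are attached to colored quivers, and they are moduli spaces of modules over Boalch's \emph{fission algebras} \cite{Bo15}. Fairon and Fern\'andez \cite{FF} conjectured that their Poisson structures also come from double brackets. They constructed the bracket for the interval and the triangle, and treated a related family with two vertices in \cite{FF2}. To our knowledge the general case has remained open.

A second question is whether the symplectic form is intrinsic. The Fourier transform identifies wild character varieties on the Riemann sphere that belong to different ranks and different configurations of poles. These identifications are expected to be symplectic. This has been established for special families \cite{Bo15,Sz}. Dou\c{c}ot and Hohl \cite{DH} computed the transform for a large class of connections with a single singularity, and conjectured that it respects the quasi-Hamiltonian structures.

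We answer both questions. Our method is taken from Ng's rational Symplectic Field Theory (SFT) of Legendrian knots \cite{Ng}, which builds on ideas of Fukaya and of Cieliebak, Latschev and Mohnke; see \cite{CL}. Ng assigns two variables $q,p$ to each crossing of a knot diagram and counts disks with several positive corners. The resulting derivation fails to square to zero, because a disk can be pinched along its boundary. He repairs this with a string operation that inserts $pq$ or $qp$ wherever a path runs through a crossing. Stokes data are also governed by diagrams of crossing strands \cite{STWZ}, and the same repair produces the bracket that we need.

More precisely, in Section~\ref{sec:bracket} we attach to each wiring diagram a path algebra $\alg$ with arrows $q_x,p_x$ and an odd derivation
\[
d=\dsft+\dstr ,
\]
whose first term counts disks and whose second term is the string correction.

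\begin{theorem}[see Theorem~\ref{thm:curv}]
We have $d^2=[F,\cdot\,]$, where $F=-\frac14\mu^2$ and $\mu=\sum_x(p_xq_x-q_xp_x)$.
\end{theorem}

\noindent
On the arrows $q_x$, this equation is exactly Van den Bergh's quasi-Poisson identity.

\begin{theorem}[see Corollary~\ref{cor:FF} and Theorem~\ref{thm:compare}]
The Fairon--Fern\'andez conjecture holds for every colored quiver. That is, the Boalch algebra is a Hamiltonian double quasi-Poisson algebra, and the induced Poisson structures on multiplicative quiver varieties are Boalch's.
\end{theorem}

In Ng's algebra, the differential of the monodromy variable $t$ is a pure string term. The same happens for the formal monodromy $\gamma$: all disks cancel, and $d\gamma=-\frac12(\mu\gamma+\gamma\mu)$. Read in reverse, this moment map identity recovers the symplectic form from the second-order part of the formal monodromy (Proposition~\ref{prop:corner}). That statement makes no reference to a diagram, and it applies to every wild character variety for the general linear group.

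\begin{theorem}[see Theorem~\ref{thm:fourier}]
The Fourier transform preserves the symplectic forms on wild character varieties of irreducible connections on the Riemann sphere. There is no restriction on the number, order or ramification of the singularities.
\end{theorem}

\noindent
We also prove the quasi-Hamiltonian version conjectured in \cite{DH}. We do not address hyperk\"ahler metrics.

Several ingredients have precedents. Ng \cite{Ng2} has used rational SFT to define a Poisson bracket on commutative Legendrian contact homology. His string term is symmetrized as ours is, and for two-stranded braids he recovers the Flaschka--Newell bracket on Stokes multipliers. The recursion in Section~\ref{ssec:bend} is a version of the Borel action on a Bott--Samelson variety, whose Poisson geometry is studied in \cite{EL}; see also the treatment of fission spaces in \cite{LBS}. Goncharov and Kontsevich \cite{GK} approach noncommutative Stokes data through cluster charts. Proposition~\ref{prop:corner} is a multiplicative relative of the correspondence between closed two-forms and moment maps for path algebras in \cite{CBEG}.

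All results are stated in Section~\ref{sec:bracket}. We compute the curvature and the moment map in Section~\ref{sec:matrix}. The comparison with Boalch's form and the invariance under Fourier transform are proved in Section~\ref{sec:inv}. Appendix~A checks the signs in the Jacobi identity.

\section{The SFT Bracket}
\label{sec:bracket}

We recall double brackets in Section~\ref{ssec:double} and fission algebras in Section~\ref{ssec:fission}. The bracket is defined in Section~\ref{ssec:comb}, and its commutative consequences are stated in Sections~\ref{ssec:rep} and~\ref{ssec:fourier}. The ground field has characteristic $0$, and is $\C$ whenever representations appear.

\subsection{Algebraic setup: double brackets}
\label{ssec:double}

Each algebra comes with orthogonal idempotents $e_s$, indexed by a finite set $I$, whose sum is $1$. We treat an element $a$ as a matrix with entries $a_{st}=e_sae_t$. An algebra acts on its tensor powers by left multiplication on the first factor and right multiplication on the last.

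A \emph{double bracket} on $A$ is a bilinear map $(a,b)\mapsto\db{a,b}=\db{a,b}'\otimes\db{a,b}''\in A\otimes A$ that vanishes on the $e_s$ and satisfies
\[
\db{b,a}=-\db{a,b}''\otimes\db{a,b}',\qquad \db{a,bc}=b\db{a,c}+\db{a,b}c .
\]
Put $J(a,b,c)=\db{a,\db{b,c}'}\otimes\db{b,c}''$ and $\tau(u\otimes v\otimes w)=w\otimes u\otimes v$, and define
\begin{align*}
\db{a,b,c}&=J(a,b,c)+\tau J(b,c,a)+\tau^2J(c,a,b),\\
K(a,b)&=\sum_s\big(e_s\otimes ae_s\otimes be_s-e_s\otimes ae_sb\otimes e_s\\
&\qquad\qquad-e_sa\otimes e_s\otimes be_s+e_sa\otimes e_sb\otimes e_s\big).
\end{align*}

\begin{definition}[\cite{VdB}]
A \emph{Hamiltonian double quasi-Poisson algebra} is an algebra with a double bracket and an invertible diagonal element $\Phi=\sum_s\Phi_s$, the \emph{moment map}, such that
\begin{align}
\db{a,b,c}&=\tfrac14\big(cK(a,b)-K(a,b)c\big),\label{eq:qp}\\
\db{\Phi_s,a}&=\tfrac12\big(ae_s\otimes\Phi_s-e_s\otimes\Phi_sa+a\Phi_s\otimes e_s-\Phi_s\otimes e_sa\big).\label{eq:mm}
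\end{align}
\end{definition}

We need the following general facts. A double bracket extends uniquely to any localization \cite[\S2.5]{VdB}. Both sides of \eqref{eq:qp} and \eqref{eq:mm} are derivations in each of $a,b,c$, so on a localized path algebra it suffices to check these identities on arrows. Finally, identifying two idempotents of a Hamiltonian double quasi-Poisson algebra gives another such algebra, in which the two components of $\Phi$ are multiplied in a chosen order. This operation is called \emph{fusion} \cite[\S5.3]{VdB}, \cite{Fa}.

\subsection{Algebraic setup: fission algebras}
\label{ssec:fission}

A monochromatic quiver is specified by a totally ordered finite set $I$ divided into intervals, called \emph{parts}. Two vertices are joined when they lie in different parts.

\begin{definition}[\cite{Bo15,FF}]
The \emph{Boalch algebra} of a monochromatic quiver is generated over the $e_s$ by arrows $v_{ij}$ for $i,j$ in different parts, arrows $w_{ij}$ for all $i\ne j$, and invertible loops $\gamma_i$, subject to the relation
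\[
v_-v_+=w_+\gamma w_- .
\]
Here $v_+=1+\sum_{i<j}v_{ij}$ and $v_-=1+\sum_{i>j}v_{ij}$, the elements $w_\pm$ are defined likewise, and $\gamma=\sum_i\gamma_i$.
\end{definition}

A \emph{colored quiver} $Q$ is a finite collection of monochromatic quivers on subsets of a common vertex set, together with an ordering of the colors present at each vertex. Its Boalch algebra $\B(Q)$ is obtained from the monochromatic ones by identifying the idempotents at each vertex. Let $\Phi_s$ be the ordered product of the loops $\gamma_s$ of all colors at $s$. For nonzero scalars $\lambda_s$, the \emph{fission algebra} is the quotient of $\B(Q)$ by the relations $\Phi_s=\lambda_se_s$.

\subsection{Combinatorial description of the bracket}
\label{ssec:comb}

A \emph{wiring diagram} $W$ consists of strands indexed by $I$. These are graphs of functions on an interval, meeting in transverse double points with distinct abscissas. Number the crossings $1,\dots,m$ from left to right. \emph{Level} $x$ is a vertical line between crossings $x$ and $x+1$, and levels $0$ and $m$ are the two ends.

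Suppose that strand $i_x$ rises and strand $j_x$ falls at crossing $x$. Let $A$ be the path algebra with one even arrow $q_x\in e_{i_x}Ae_{j_x}$ for each crossing. Let $\alg$ be obtained from $A$ by adding odd arrows $p_x\in e_{j_x}\alg e_{i_x}$. We label the top and bottom quadrants at the crossing by $q_x$, and the left and right (``positive'') quadrants by $p_x$.

Commutators are graded, and $\tr$ denotes the projection to the space $\alg/[\alg,\alg]$ of cyclic words. If $f$ is an even cyclic word and $y$ is an arrow, then $\partial f/\partial y$ is computed by rotating each occurrence of $y$ to the right end, with the Koszul sign, and deleting it. We obtain an odd derivation $d_f$ of $\alg$ by setting
\[
d_f(q_x)=\partial f/\partial p_x,\qquad d_f(p_x)=-\partial f/\partial q_x .
\]

\begin{definition}
For $a<b$, let $\Delta(a,b)$ be the set of embedded disks with convex corners that are bounded by an upper and a lower path in $W$, each running from left to right from crossing $a$ to crossing $b$. For such a disk $D$, let $u_D$ be the product of the $q_x$ over the intermediate corners of the upper path, read from left to right. Let $l_D$ be the product of the $-q_x$ over the intermediate corners of the lower path, read from right to left. An empty product is the idempotent of the strand. The \emph{Hamiltonian} and the \emph{SFT differential} are
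\[
h=\sum_{a<b}\ \sum_{D\in\Delta(a,b)}\tr(l_D\,p_a\,u_D\,p_b),\qquad \dsft=d_h .
\]
\end{definition}

\begin{definition}
Put $\mu_x=p_xq_x-q_xp_x$ and $\mu=\sum_x\mu_x$. The \emph{string differential} is $\dstr=d_\sigma$, where $\sigma=-\frac12\sum_{a<b}\tr(\mu_a\mu_b)$. We write $\Pi=h+\sigma$ and $d=d_\Pi=\dsft+\dstr$.
\end{definition}

The part of $\sigma$ that involves crossing $x$ is $-\tr(\eta_x\mu_x)$, where
\[
\eta_x=\tfrac12\sum_{y<x}\mu_y-\tfrac12\sum_{y>x}\mu_y .
\]
Therefore
\begin{equation}\label{eq:dstr}
\dstr(q_x)=[\eta_x,q_x],\qquad \dstr(p_x)=[\eta_x,p_x].
\end{equation}
In words, we follow each strand away from crossing $x$ and insert $\pm p_yq_y$ or $\pm q_yp_y$ at each crossing $y$ that we meet. This is Ng's operation, averaged over the two ends of the strands as base points.

\begin{example}
Take three strands, numbered from the top, and four crossings with $(i_x,j_x)=(2,1),(3,1),(3,2),(1,2)$. There is a bigon from crossing $1$ to crossing $4$, which strand $3$ cuts into two triangles. Thus
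\[
h=\tr(p_1p_4)-\tr(q_2p_1p_3)+\tr(p_2q_3p_4).
\]
We find $\dsft(q_4)=p_1+p_2q_3$ and $\dsft^2(q_4)=p_1p_3q_3+p_2q_2p_1$, so the disks alone violate the Jacobi identity. In $d^2(q_4)$, these two terms are canceled by the insertions of $\mu_2$ and $\mu_3$ on the boundary of the bigon.
\end{example}

\begin{theorem}\label{thm:curv}
Let $F=-\frac14\mu^2$. Then $dF=0$ and $d^2(y)=[F,y]$ for all $y\in\alg$.
\end{theorem}

Since $\Pi$ is quadratic in the $p$'s, there is a unique double bracket on $A$ for which
\begin{equation}\label{eq:def}
df=\sum_a\db{q_a,f}'\,p_a\,\db{q_a,f}''\qquad(f\in A).
\end{equation}
Its antisymmetry is the cyclic symmetry of $\Pi$. Explicitly, $\db{q_a,q_a}=0$, and for $a<b$,
\begin{align*}
\db{q_a,q_b}={}&\sum_{D\in\Delta(a,b)}l_D\otimes u_D\\
&+\tfrac12\big(e_{j_a}\otimes q_aq_b+q_bq_a\otimes e_{i_a}-q_a\otimes e_{i_a}q_b-q_be_{j_a}\otimes q_a\big).
\end{align*}

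Put $S_x=1+q_x$, so that $S_x^{-1}=1-q_x$, and let $P=S_1\cdots S_m$. Call $W$ \emph{pure} if the strands have the same order at levels $0$ and $m$. In this case, number them from the top at level $0$. Let $\B_W$ be obtained from $A$ by adjoining the entries of unipotent upper and lower triangular matrices $w_+,w_-$ and of an invertible diagonal matrix $\gamma$, subject to
\[
P=w_+\gamma w_- .
\]
Gaussian elimination, starting from the last diagonal entry, shows that $\B_W$ is an iterated localization of $A$.

\begin{theorem}\label{thm:ham}
If $W$ is pure, then $\B_W$ is a Hamiltonian double quasi-Poisson algebra with moment map $\gamma$.
\end{theorem}

\begin{example}
For two strands crossing twice, the only disk is a bigon, and
\[
\db{q_1,q_2}=e_1\otimes e_2+\tfrac12(e_1\otimes q_1q_2+q_2q_1\otimes e_2).
\]
Here $\gamma_2=e_2+q_1q_2$ and $\gamma_1=(e_1+q_2q_1)^{-1}$. This is Van den Bergh's original example.
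\end{example}

\begin{corollary}\label{cor:FF}
For every colored quiver $Q$, the algebra $\B(Q)$ is a Hamiltonian double quasi-Poisson algebra with moment map $\Phi$.
\end{corollary}

\begin{proof}
As observed in \cite{FF}, fusion reduces us to the monochromatic case. Choose $W$ as follows. In its left half, the parts pass through each other until their order is reversed. Two strands cross once if they lie in different parts, and otherwise do not cross. In its right half, the parts pass back in the same way. Then $W$ is pure.

The left half has one arrow $q_{ij}$ for each pair $i>j$ in different parts. The $(i,j)$ entry of the product of the $S_x$ over this half is $q_{ij}$ plus a sum of paths through intermediate parts, and the other off-diagonal entries vanish. This is a triangular change of free generators, so we may identify the product with $v_-$. Likewise the product over the right half is $v_+$. Hence $\B_W=\B(Q)$.
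\end{proof}

\subsection{Representation spaces}
\label{ssec:rep}

For $V=\bigoplus_sV_s$, let $\Rep(\B,V)$ be the space of homomorphisms $\B\to\End V$ that send each $e_s$ to the projection onto $V_s$. We write $\dr$ for the de Rham differential on this space. For $\xi\in\bigoplus_s\End V_s$, let $\xi^\#$ be the vector field $a\mapsto a\xi-\xi a$. A quasi-Hamiltonian form $\omega$ with moment map $\Phi$ satisfies
\begin{equation}\label{eq:moment}
\iota_{\xi^\#}\omega=\tfrac12\tr\big(\xi(\Phi^{-1}\dr\Phi+\dr\Phi\,\Phi^{-1})\big).
\end{equation}
This equation fixes our sign and normalization for all such forms.

Given a covector $\alpha$, define $\mu_\alpha\in\bigoplus_s\End V_s$ by $\tr(\mu_\alpha\xi)=\alpha(\xi^\#)$. By \cite[\S10]{AKM}, a quasi-Hamiltonian form corresponds to a unique quasi-Poisson bivector $\pi$, characterized by the following equations for $u=\pi^\sharp\alpha$:
\begin{equation}\label{eq:compat}
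\iota_u\omega=\alpha-\tfrac14\tr\big(\mu_\alpha(\Phi^{-1}\dr\Phi-\dr\Phi\,\Phi^{-1})\big),\quad
u(\Phi)=-\tfrac12(\mu_\alpha\Phi+\Phi\mu_\alpha).
\end{equation}
The correspondence respects fusion and reduction. On the other hand, a double bracket induces a bivector on $\Rep(\B,V)$ by the rule $\{a_{ij},b_{kl}\}=\db{a,b}'_{kj}\db{a,b}''_{il}$, where for the moment the indices refer to a basis of $V$. This construction also respects fusion \cite{VdB}.

\begin{theorem}\label{thm:compare}
The bivector induced on $\Rep(\B(Q),V)$ by the bracket of Corollary~\ref{cor:FF} corresponds to the quasi-Hamiltonian form of \cite{Bo15}.
\end{theorem}

By \cite[\S5.1]{VdB}, our bracket descends to an $H_0$-Poisson structure on each fission algebra. By Theorem~\ref{thm:compare}, this induces Boalch's Poisson structure on the associated multiplicative quiver varieties. These are the assertions conjectured in \cite{FF}.

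\subsection{The Fourier transform}
\label{ssec:fourier}

Let $E$ be an algebraic connection on a Zariski open set $U\subset\mathbb{A}^1$. Its formal type at a puncture $a\in\mathbb{P}^1\setminus U$ is a direct sum indexed by Galois orbits of exponential factors. A pair $\mathfrak c$ consisting of a point and such an orbit is called a \emph{circle}. The corresponding summand is described by a vector space $\psi_{\mathfrak c}(E)$ with an automorphism, the monodromy around $\mathfrak c$.

Suppose that $E$ is irreducible. The wild character variety $\M(E)$ parametrizes the Stokes data of irreducible connections on $U$ with the same formal types as $E$. It is symplectic \cite{Bo14,BY}. The tangent space $T_E\M(E)$ consists of the classes in $\Ext^1(E,E)$ that split formally at every puncture.

Let $\D=\C[z]\langle\partial_z\rangle$ be the Weyl algebra. The Fourier transform $N\mapsto\hat N$ is the autoequivalence of holonomic $\D$-modules induced by $(z,\partial_z)\mapsto(-\partial_z,z)$. Assume that $E$ is not a rank one connection of the form $\dr+c\,\dr z$ with $c\in\C$. The transform of the minimal extension of $E$ is then the minimal extension of an irreducible connection $\hat E$ on an open set $\hat U$, and we obtain a bijection $\M(E)\to\M(\hat E)$; see \cite{Ma,BE}, and \cite{Mo} for the effect on Stokes data. Self-extensions are first-order deformations, so the differential of this bijection is obtained by transforming self-extensions.

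There is also a framed version. Suppose that $U=\mathbb{A}^1$ and that all exponential factors at $\infty$ have degree greater than $1$. The Fourier transform preserves this class of connections, irreducible or not. A \emph{framing} is a basis of each $\psi_{\mathfrak c}(E)$. Framed Stokes data form a quasi-Hamiltonian space, and the stationary phase isomorphism recalled in Section~\ref{ssec:proof} carries framings of $E$ to framings of $\hat E$.

\begin{theorem}\label{thm:fourier}
\begin{enumerate}
\item For irreducible $E$ as above, the Fourier transform induces a symplectic isomorphism $T_E\M(E)\to T_{\hat E}\M(\hat E)$.
\item In the framed setting, the Fourier transform preserves the quasi-Hamiltonian two-form.
\end{enumerate}
\end{theorem}

\section{Matrix Interpretation of the Differential}
\label{sec:matrix}

Cutting a disk at a level leaves two open disks. In this section we collect open disks and string insertions into one matrix for each level. The cancellations needed for Theorem~\ref{thm:curv} then follow from a uniqueness statement for these matrices.

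\subsection{Open disks}
\label{ssec:bend}

Let $R$ be an algebra receiving a homomorphism from $A$. Listing the strands from top to bottom at level $x$, we split an element $Z_x\in R$ into strictly lower triangular, diagonal and strictly upper triangular parts:
\[
Z_x=Z_x^L+Z_x^0+Z_x^U .
\]
The ordering used is always that of the level in the subscript. Thus $q_x$ is lower triangular at level $x-1$ and upper triangular at level $x$.

\begin{lemma}\label{lem:bend}
Let $r_x\in e_{j_x}Re_{i_x}$ for $1\le x\le m$, and let $\nu\in R$ be diagonal. There is a unique sequence $Z_0,\dots,Z_m$ in $R$ such that:
\begin{enumerate}
\item[(a)] $v_x:=S_x^{-1}Z_{x-1}S_x-Z_x$ lies in $e_{i_x}Re_{j_x}$;
\item[(b)] the $(j_x,i_x)$ entry of $Z_x$ is $r_x$;
\item[(c)] $Z_0^L=0$, $Z_m^U=0$ and $Z_0^0+Z_m^0=2\nu$.
\end{enumerate}
If $R=\alg$, $r_x=p_x$ and $\nu=0$, then $Z_m^0=-Z_0^0=\frac12\mu$ and $v_x=dq_x$.
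\end{lemma}

\begin{proof}
Fix $x$ and drop it from $i_x,j_x,q_x,r_x,S_x$. The strands $i,j$ are adjacent at levels $x-1$ and $x$. Hence conjugation by $S$ preserves the space of elements that are strictly lower triangular at both levels, and likewise for upper triangular elements. The remaining entries are the diagonal ones and the $(i,j)$ and $(j,i)$ entries. For $y\in e_iRe_j$, diagonal $z$, and $r'\in e_jRe_i$, we have
\[
S^{-1}(y+z+r')S=r'+(z+r'q-qr')+(y+zq-qz-qr'q).
\]
Let $\operatorname{pr}$ delete the $(i,j)$ entry. Conditions (a) and (b) at $x$ are then equivalent to
\begin{align}
Z_x^L&=r+S^{-1}\operatorname{pr}(Z_{x-1}^L)S,\label{eq:L}\\
Z_{x-1}^U&=r+S\operatorname{pr}(Z_x^U)S^{-1},\label{eq:U}\\
Z_x^0&=Z_{x-1}^0+rq-qr,\label{eq:0}
\end{align}
and they imply
\begin{equation}\label{eq:v}
v_x=(Z_{x-1}^L)_{ij}-(Z_x^U)_{ij}+[Z_{x-1}^0,q]-qrq .
\end{equation}
Together with (c), equation \eqref{eq:L} determines $Z^L$ from left to right, equation \eqref{eq:U} determines $Z^U$ from right to left, and \eqref{eq:0} determines $Z^0$. This proves existence and uniqueness.

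Now take $r_x=p_x$ and $\nu=0$. By \eqref{eq:L}, $Z_x^L$ is the sum of the words $l\,p_a\,u$ of all open disks that start at a crossing $a\le x$ and reach level $x$. Indeed, the term $r$ starts a new disk, and $\operatorname{pr}$ discards the disks that close up at $x$. Right multiplication by $q$ records a convex corner of the upper path, and left multiplication by $-q$ records one of the lower path. In the same way, $Z_x^U$ is the sum of the words $u\,p_b\,l$ of all open disks from level $x$ to a crossing $b>x$. The first two terms of \eqref{eq:v} therefore add up to $\partial h/\partial p_x$.

Finally, \eqref{eq:0} and (c) give $Z_m^0=-Z_0^0=\frac12\mu$ and $Z_{x-1}^0=\eta_x-\frac12\mu_x$. Since $q^2=0$, we have $-\frac12[\mu_x,q]=qp_xq$. So the last two terms of \eqref{eq:v} add up to $[\eta_x,q]$, which is $\dstr(q_x)$ by \eqref{eq:dstr}.
\end{proof}

From now on $Z_x$ denotes the odd solution with $r_x=p_x$ and $\nu=0$. Since $S_xv_x=v_x$, we can rewrite (a) as
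\begin{equation}\label{eq:dS}
dS_x=Z_{x-1}S_x-S_xZ_x .
\end{equation}

\subsection{The Hamiltonian and the curvature}

\begin{lemma}\label{lem:dp}
The element $dp_x$ is the $(j_x,i_x)$ entry of $Z_x^2$.
\end{lemma}

\begin{proof}
Adjoin even arrows $\epsilon_x$ parallel to the $q_x$. Let a dot denote the even derivation with $\dot q_x=\epsilon_x$ and $\dot p_x=0$. Put $Y=S_x^{-1}Z_{x-1}S_x=Z_x+v_x$. Then
\[
S_x^{-1}\dot Z_{x-1}S_x=\dot Y-[Y,\epsilon_x].
\]
Since $Y$ is odd, $\tr([Y,\epsilon_x]Y)=-2\tr(\epsilon_xY^2)$. This equals $-2\tr(\epsilon_xZ_x^2)$ because $\epsilon_xv_x=v_x\epsilon_x=0$. The $(j_x,i_x)$ entry of $Y$ is $p_x$ and that of $\dot Z_x$ is $0$, so $\tr(\dot YY)=\tr(\dot Z_xZ_x)+\tr(\dot v_xp_x)$. Hence
\[
\tr(\dot Z_{x-1}Z_{x-1})-\tr(\dot Z_xZ_x)=\tr(\dot v_xp_x)+2\tr(\epsilon_xZ_x^2).
\]
Sum over $x$. The left side telescopes to zero, since $Z_0$ and $Z_m$ are triangular with opposite diagonal parts. Also $\sum_x\tr(v_xp_x)=2\Pi$, since $\Pi$ is quadratic in the $p$'s. Thus $\dot\Pi=-\sum_x\tr(\epsilon_xZ_x^2)$. As $dp_x=-\partial\Pi/\partial q_x$, the lemma follows.
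\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
Put $C_x=dZ_x-Z_x^2$. Applying $d$ to \eqref{eq:dS} gives
\[
d^2q_x=C_{x-1}S_x-S_xC_x .
\]
The left side lies in $e_{i_x}\alg e_{j_x}$, so the sequence $C_x$ satisfies condition (a) of Lemma~\ref{lem:bend}. By Lemma~\ref{lem:dp} it satisfies (b) with $r_x=0$. Since $Z_0$ and $Z_m$ are triangular with diagonal parts $\mp\frac12\mu$, it satisfies (c) with $\nu=-\frac14\mu^2=F$.

The constant sequence $F$ satisfies the same three conditions. By uniqueness $C_x=F$ for all $x$, and so $d^2q_x=[F,q_x]$. The diagonal part of the equation $C_m=F$ gives $d\mu=0$, whence $dF=0$. Applying $d$ to $dZ_x=Z_x^2+F$ now gives $d^2Z_x=[F,Z_x]$. The $(j_x,i_x)$ entry of this equation is $d^2p_x=[F,p_x]$.
\end{proof}

\subsection{The moment map}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
We say that a word $u\,p_a\,v\,p_b\,w$ with $u,v,w\in A$ contributes $u\otimes v\otimes w$ to the coefficient of $(p_a,p_b)$. By Appendix~A, this coefficient in $d^2q_c$ is $\db{q_a,q_b,q_c}$. The same coefficient in $\mu^2$ is $K(q_a,q_b)$. Hence the equation $d^2q_c=\frac14(q_c\mu^2-\mu^2q_c)$ is \eqref{eq:qp} on arrows.

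The restriction of $d$ to $A$ extends uniquely to a derivation on the localization $\B_W$, and \eqref{eq:def} continues to hold. By \eqref{eq:dS} we have $dP=Z_0P-PZ_m$. Substituting $P=w_+\gamma w_-$ gives
\[
w_+^{-1}(dw_+)\gamma+d\gamma+\gamma(dw_-)w_-^{-1}=(w_+^{-1}Z_0w_+)\gamma-\gamma(w_-Z_mw_-^{-1}).
\]
Recall that $Z_0$ is upper triangular and $Z_m$ is lower triangular. Comparing the upper, diagonal and lower parts, we find
\begin{equation}\label{eq:dgamma}
\begin{gathered}
dw_+=Z_0w_++\tfrac12w_+\mu,\qquad dw_-=\tfrac12\mu w_--w_-Z_m,\\
d\gamma=-\tfrac12(\mu\gamma+\gamma\mu).
\end{gathered}
\end{equation}
The coefficient of $p_a$ in the last equation is
\[
\db{q_a,\gamma_s}=-\tfrac12(e_s\otimes q_a\gamma_s-e_sq_a\otimes\gamma_s+\gamma_s\otimes q_ae_s-\gamma_sq_a\otimes e_s).
\]
By antisymmetry this is \eqref{eq:mm} on arrows.
\end{proof}

\subsection{The two-form}

Keep $W$ pure. Put $g_0=w_+^{-1}$, $g_x=S_x$ for $1\le x\le m$, and $g_{m+1}=w_-^{-1}$. Let $G_x=g_0\cdots g_x$, so that $G_{-1}=1$ and $G_{m+1}=\gamma$. Following the formula in \cite{Bo14}, define on $\Rep(\B_W,V)$
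\[
\theta_x=\dr G_x\,G_x^{-1},\qquad \omega_W=\tfrac12\sum_{x=0}^{m+1}\tr(\theta_x\wedge\theta_{x-1}).
\]

\begin{proposition}\label{prop:form}
The form $\omega_W$ and the bivector induced by our bracket satisfy \eqref{eq:moment} and \eqref{eq:compat} with $\Phi=\gamma$.
\end{proposition}

\begin{proof}
Let $\zeta_x=\theta_x-\theta_{x-1}=G_x(g_x^{-1}\dr g_x)G_x^{-1}$. Each $g_x$ is unipotent triangular, so $\tr(\zeta_x(u)\zeta_x(u'))=0$ for all tangent vectors $u,u'$. Expanding $\theta_{m+1}=\sum_x\zeta_x$, we get
\[
\iota_u\omega_W=\tfrac12\tr\big(\theta_{m+1}(u)\,\theta_{m+1}\big)-\sum_x\tr\big(\theta_x(u)\,\zeta_x\big).
\]
Suppose that $u(g_x)=Y_{x-1}g_x-g_xY_x$ for some matrices $Y_{-1},\dots,Y_{m+1}$. Then $\theta_x(u)=Y_{-1}-G_xY_xG_x^{-1}$, and therefore
\begin{equation}\label{eq:contract}
\iota_u\omega_W=\sum_{x=0}^{m+1}\tr(Y_xg_x^{-1}\dr g_x)-\tfrac12\tr\big(Y_{-1}\,\dr\gamma\,\gamma^{-1}+Y_{m+1}\gamma^{-1}\dr\gamma\big).
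\end{equation}
For $u=\xi^\#$ we may take every $Y_x=-\xi$. The sum then vanishes, and we obtain \eqref{eq:moment}.

Any covector can be written $\alpha=\sum_x\tr(p_x\,\dr q_x)$, where the $p_x$ are now matrices. Then $\mu_\alpha=\mu$, and $u=\pi^\sharp\alpha$ is given by \eqref{eq:def}. (These expressions are linear in the $p_x$, so parity plays no role.) By \eqref{eq:dS} and \eqref{eq:dgamma}, we may take $Y_{-1}=-\frac12\mu$, $Y_{m+1}=\frac12\mu$, and $Y_x=Z_x$ otherwise. The terms $x=0$ and $x=m+1$ of the sum in \eqref{eq:contract} vanish by triangularity. The remaining terms add up to $\alpha$ by Lemma~\ref{lem:bend}(b). This proves the first equation in \eqref{eq:compat}, and the second is part of \eqref{eq:dgamma}.
\end{proof}

\section{Proof of Invariance}
\label{sec:inv}

We now show that the two-form depends only on the moment map, and deduce Theorems~\ref{thm:compare} and~\ref{thm:fourier}. This would be false for a single representation space. It becomes true when one formula works in all ranks.

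\subsection{Recovering the form from the moment map}

A \emph{trace form} for an algebra $\B$ is a finite sum of expressions $\tr(a\,\dr b\wedge c\,\dr f)$ with $a,b,c,f\in\B$. It defines a two-form on $\Rep(\B,V)$ for every $V$. A tangent vector at $\rho\in\Rep(\B,V)$ is a derivation $\B\to\End V$ along $\rho$ that kills the $e_s$.

\begin{proposition}\label{prop:corner}
Let $\omega$ be a trace form and let $\Phi\in\B$ be invertible, not necessarily diagonal. Suppose that \eqref{eq:moment} holds on $\Rep(\B,V^{\oplus3})$. If
\[
X=\begin{pmatrix}\rho&\alpha&\chi\\0&\rho&\beta\\0&0&\rho\end{pmatrix}
\]
is a point of $\Rep(\B,V^{\oplus3})$ and $T=\rho(\Phi)$, then
\begin{equation}\label{eq:corner}
\omega_\rho(\alpha,\beta)=\tfrac12\tr\big(T^{-1}\alpha(\Phi)\,T^{-1}\beta(\Phi)\big)-\tr\big(T^{-1}\chi(\Phi)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $E_{kl}$ be the $3\times3$ matrix units. Write $X=X_0+u$, where $u=\chi E_{13}+\beta E_{23}$. For $s\ne0$, the map $X_0+su$ is conjugate to $X$. Hence $X_0$ is a representation and $u$ is a tangent vector at $X_0$. For $\xi=E_{31}$ we have $\xi^\#=-\alpha E_{32}$ at $X_0$. So \eqref{eq:moment} gives
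\[
-\omega_{X_0}(\alpha E_{32},u)=\tfrac12\tr\Big(\big(X_0(\Phi)^{-1}u(\Phi)+u(\Phi)X_0(\Phi)^{-1}\big)_{13}\Big).
\]
The two $(1,3)$ blocks are $T^{-1}\chi(\Phi)-T^{-1}\alpha(\Phi)T^{-1}\beta(\Phi)$ and $\chi(\Phi)T^{-1}$. Thus $\omega_{X_0}(\alpha E_{32},u)$ is the right side of \eqref{eq:corner}.

On the other hand, the only off-diagonal block of $X_0$ is in position $(1,2)$. For $a,b,c,f\in\B$ it follows that
\[
\tr\big(X_0(a)\,\alpha(b)E_{32}\,X_0(c)\,u(f)\big)=\tr\big(\rho(a)\alpha(b)\rho(c)\beta(f)\big).
\]
By cyclicity of the trace, the same holds with the two tangent vectors interchanged. Hence $\omega_{X_0}(\alpha E_{32},u)=\omega_\rho(\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Both structures are obtained from the monochromatic case by fusion, so we may assume that $\B(Q)=\B_W$. Boalch's form is obtained by gluing and reducing fission spaces. It is a sum of traces of products of Maurer--Cartan forms of matrices built from the blocks of $v_\pm,w_\pm,\gamma$, and the formula does not depend on $V$. Thus it is a trace form with moment map $\gamma$. By Proposition~\ref{prop:form}, so is $\omega_W$.

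Given tangent vectors $\alpha,\beta$ at $\rho$, define a representation $X$ of $A$ as in Proposition~\ref{prop:corner} by taking $\chi(q_x)=0$. A block triangular matrix with invertible diagonal blocks is invertible, so $X$ extends to $\B_W$. By \eqref{eq:corner} the two forms agree. The theorem now follows from Proposition~\ref{prop:form}.
\end{proof}

\subsection{Invariance under the Fourier transform}
\label{ssec:proof}

We use four known results.

\smallskip\noindent
(F1) \emph{Stokes data} \cite{Ma,Bo14,BY}. Fix $U$ and a finite set of circles. Connections on $U$ supported on these circles form a category equivalent to the finite-dimensional modules over an algebra $\B$. This algebra is generated by the blocks of the Stokes, connection and formal monodromy matrices and their inverses, subject to the monodromy relation. The underlying graded vector space has one copy of $\psi_{\mathfrak c}$ for each exponential factor in $\mathfrak c$. The explicit two-form of Boalch and Boalch--Yamakawa is a trace form for $\B$. It satisfies \eqref{eq:moment} with $\Phi$ the inverse of the total formal monodromy. The symplectic form on $\M(E)$ is computed by evaluating it on tangent vectors that annihilate $\Phi$.

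\smallskip\noindent
(F2) \emph{Local structure} \cite{Ma}. Call a circle \emph{special} if it lies over a point of $\mathbb{A}^1$ and has exponential factor $0$. At a special circle, a holonomic module $N$ has nearby and vanishing cycles, with maps
\[
\can\colon\psi_{\mathfrak c}(N)\to\phi_{\mathfrak c}(N),\qquad \var\colon\phi_{\mathfrak c}(N)\to\psi_{\mathfrak c}(N)
\]
and monodromies $1+\var\can$ and $1+\can\var$. At all other circles put $\phi_{\mathfrak c}=\psi_{\mathfrak c}$. These functors are exact, and together they classify the formal completions of $N$. A module that is smooth on $U$ is the minimal extension of its restriction exactly when every $\can$ is surjective and every $\var$ is injective.

\smallskip\noindent
(F3) \emph{Stationary phase} \cite{Ma,Sa,Mo}. The Legendre transform is a bijection $\mathfrak c\mapsto\hat{\mathfrak c}$ of the set of all circles. There are isomorphisms $\phi_{\mathfrak c}(N)\cong\phi_{\hat{\mathfrak c}}(\hat N)$, natural in $N$, that intertwine the monodromies up to a sign depending only on $\mathfrak c$. Each circle is oriented by a local coordinate at its point.

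\smallskip\noindent
(F4) The Weyl algebra $\D$ has global dimension one \cite{Ri}.

\smallskip
Let $M$ be the minimal extension of $E$. Call a self-extension $N$ of $M$ \emph{admissible} if each $\phi_{\mathfrak c}(N)$ splits as an extension of vector spaces with an automorphism.

\begin{lemma}\label{lem:adm}
If $N$ is admissible, then at each special circle the whole diagram $(\psi,\phi,\can,\var)$ of $N$ splits. Restriction to $U$ is an isomorphism from the space of admissible classes onto $T_E\M(E)$.
\end{lemma}

\begin{proof}
Regard $N$ as a deformation of $M$ over $\C[\epsilon]/\epsilon^2$. Trivialize $\phi$ so that $\can\var$ is constant. Since $\can$ is surjective, we can then trivialize $\psi$ so that $\can$ is constant. Write $\var=\var_0+\epsilon\var_1$, so that $\can\var_1=0$. If $\ell$ is a left inverse of $\var_0$, then the automorphism $1-\epsilon\var_1\ell$ of $\psi$ makes $\var$ constant without changing $\can$. This proves the first assertion, and shows that $N|_U$ lies in $T_E\M(E)$.

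By (F2), every self-extension of $M$ is the minimal extension of its restriction. So restriction is injective. Conversely, suppose that a self-extension of $E$ splits formally at every puncture. Its minimal extension is a self-extension of $M$, because exactness can be checked on formal completions, and it is admissible.
\end{proof}

We need one more piece of notation. Let $\mathbf T$ be an automorphism of a vector space that preserves a three-step filtration, with each graded piece identified with a fixed pair $(V,T)$. Suppose that both two-step subquotients split. Then there is a splitting of the filtration in which
\[
\mathbf T=\begin{pmatrix}T&0&T'\\0&T&0\\0&0&T\end{pmatrix},
\]
and we set $\kappa(\mathbf T)=\tr(T^{-1}T')$. Another such splitting changes $T'$ by a commutator with $T$, so $\kappa$ is well defined. It is the logarithmic derivative of $\det(T+\epsilon T')$ at $\epsilon=0$. In particular $\kappa(-\mathbf T)=\kappa(\mathbf T)=-\kappa(\mathbf T^{-1})$. When the automorphism is a monodromy, we write the space in place of $\mathbf T$.

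\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
By (F3), the Fourier transform matches the admissible self-extensions of $M$ with those of $\hat M$. By Lemma~\ref{lem:adm} it induces an isomorphism of tangent spaces.

Let $\alpha,\beta$ be admissible classes, and let $N$ represent $\alpha$. By (F4), the map $\Ext^1(M,N)\to\Ext^1(M,M)$ is surjective. A preimage of $\beta$ is a holonomic module $X$ with a three-step filtration. Its graded pieces are $M$, and its two-step subquotients represent $\alpha$ and $\beta$.

Both subquotients of $X|_U$ split formally. We may therefore write its Stokes data in the block form of Proposition~\ref{prop:corner}, with $\alpha(\Phi)=\beta(\Phi)=0$. Up to sign, the determinant of the total formal monodromy is the product of the determinants of the monodromies around the circles. So (F1) and \eqref{eq:corner} give
\begin{equation}\label{eq:psi}
\omega_E(\alpha,\beta)=-\kappa(X(\Phi))=\sum_{\mathfrak c}\kappa\big(\psi_{\mathfrak c}(X)\big),
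\end{equation}
where the sum is over the circles at the punctures of $U$.

At a special circle, Lemma~\ref{lem:adm} lets us split the filtrations so that $\can$ and $\var$ have only diagonal and corner blocks. The identity $\det(1+\var\can)=\det(1+\can\var)$ over $\C[\epsilon]/\epsilon^2$ then shows that $\kappa(\psi_{\mathfrak c}(X))=\kappa(\phi_{\mathfrak c}(X))$. Since $\phi_{\mathfrak c}(X)=0$ over points of $U$, we get
\[
\omega_E(\alpha,\beta)=\sum_{\text{all }\mathfrak c}\kappa\big(\phi_{\mathfrak c}(X)\big).
\]
The same argument applies to $\hat X$, whose two-step subquotients represent $\hat\alpha$ and $\hat\beta$. By (F3) the two sums agree term by term. This proves (1).

For (2), let $\alpha,\beta$ be any tangent vectors to the framed space, that is, framed self-extensions of $E$. Choose $X$ by (F4) as before, and frame it compatibly with its two subquotients. The copies of $\psi_{\mathfrak c}$ in (F1) are framed by parallel transport along $\mathfrak c$. The formal monodromy permutes them cyclically, and all of its blocks are identity matrices except one, which is the monodromy around $\mathfrak c$. Hence the right side of \eqref{eq:corner} is a sum over circles, and each summand is the same expression with $\Phi$ replaced by the inverse monodromy around $\mathfrak c$. This expression does not change when that monodromy is multiplied by $-1$. By (F3), it takes the same value for $X$ and for $\hat X$.
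\end{proof}

\begin{remark}
Tensoring with a rank one connection multiplies the monodromy around each circle by a scalar. This does not change \eqref{eq:psi}, and so it is also symplectic. Thus every composition of Fourier transforms and such twists is symplectic wherever it is defined.
\end{remark}

\section*{Appendix A: Signs in the Jacobi Identity}

We verify that the coefficient of $(p_a,p_b)$ in $d^2q_c$ is $\db{q_a,q_b,q_c}$. This is an instance of the relation between double brackets and the Schouten bracket in \cite[\S4]{VdB}. We include it because the sign of $F$ matters in \eqref{eq:qp}.

Write $\db{q_a,q_b}=B_{ab}'\otimes B_{ab}''$, so that
\[
dq_c=\sum_xB_{xc}'p_xB_{xc}'',\qquad \Pi=\tfrac12\sum_{a,b}\tr(B_{ab}'p_aB_{ab}''p_b).
\]
Then
\[
d^2q_c=\sum_x(dB_{xc}')p_xB_{xc}''-\sum_xB_{xc}'p_x(dB_{xc}'')+\sum_xB_{xc}'(dp_x)B_{xc}'' .
\]
By \eqref{eq:def}, the first sum contributes $\db{q_a,B_{bc}'}\otimes B_{bc}''=J(q_a,q_b,q_c)$. The second contributes
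\[
-B_{ac}'\otimes\db{q_b,B_{ac}''}=B_{ca}''\otimes\db{q_b,B_{ca}'}=\tau J(q_b,q_c,q_a).
\]
By cyclic symmetry, occurrences of $q_x$ in the factors $B'$ and in the factors $B''$ contribute equally to $\partial\Pi/\partial q_x$. Hence
\[
dp_x=-\sum_{a,b}\ \sum_{B_{ab}'=uq_xv}v\,p_aB_{ab}''p_b\,u .
\]
Summing over $x$ and over these occurrences, the third sum contributes
\[
-\sum B_{xc}'v\otimes B_{ab}''\otimes uB_{xc}''=\sum B_{cx}''v\otimes B_{ab}''\otimes uB_{cx}'=\tau^2J(q_c,q_a,q_b).
\]
The three contributions add up to $\db{q_a,q_b,q_c}$.

\end{document}
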